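\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Critical points of concentrating solutions]{On the critical points of concentrating solutions of the Gel'fand problem: the optimal upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Keywords}: critical points, multi-peak solutions, Liouville equation, anti-holomorphic dynamics}

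\begin{abstract}
We count the critical points of solutions of
\[
-\Delta u=\la e^u\ \text{ in }\Om,\qquad u=0\ \text{ on }\de\Om,
\]
which blow up at $m$ points as $\la\to0$, where $\Om\subset\R^2$ is a bounded smooth domain with $k$ holes. Gladiali and Grossi proved that there are at least $2m+k-1$ critical points and asked for an upper bound depending only on $m$ and $k$. We prove that, if $m+k\ge2$, there are at most $4m+3k-5$, and that this is optimal for every $m$ and $k$. In fact each of the values $2m+k-1,\,2m+k+1,\dots,4m+3k-5$ is attained, for all small $\la$, in a domain which does not depend on $\la$.
\end{abstract}

\maketitle

\section{Introduction}

The number of critical points of a positive solution of $-\Delta u=f(u)$ with zero boundary values is known only in special situations. There is exactly one in convex symmetric domains \cite{gnn}, and for semi-stable solutions in planar domains with positive boundary curvature \cite{cc}. Without convexity the topology of the domain gives in general no upper bound: suitable deformations of a strip carry stable solutions with as many maxima as one wishes \cite{gg22,dg}.

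In this paper we show that the topology does give an upper bound for concentrating solutions, and we find the best one. We deal with the Gel'fand problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\la e^u&\text{in }\Om,\\
u=0&\text{on }\de\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^2$ is a bounded smooth domain and $\la>0$ is small. We say that a family (or a sequence) of solutions $u_\la$ \emph{blows up at $m$ points} $P_1,\dots,P_m\in\Om$ if, as $\la\to0$, we have $\la\int_\Om e^{u_\la}\to8\pi m$ and the $P_j$ are exactly the points near which $u_\la$ is unbounded. Away from these points $u_\la$ converges to
\begin{equation}\label{K}
K(x)=8\pi\sum_{j=1}^mG_\Om(x,P_j),
\end{equation}
where $G_\Om$ is the Dirichlet Green function. Moreover $(P_1,\dots,P_m)$ is a critical point of the Kirchhoff--Routh function, see \cite{ns,mw}. Conversely, such solutions were constructed in \cite{bp,egp,dkm}.

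Let $N(u_\la)$ be the number of critical points of $u_\la$. Gladiali and Grossi \cite[Theorem 1.1]{gg} proved that, if $\Om$ has $k$ holes and $\la$ is small, then
\begin{equation}\label{low}
N(u_\la)\ge2m+k-1,
\end{equation}
and that equality occurs in suitable domains. They also showed that equality always holds if $m+k\le2$. For $m\ge3$ they gave examples with at least $2m+k+1$ critical points, in which, for general $k\geq1$, the domain depends on $\la$. They left two questions.

\smallskip
\emph{Question 1.} For which $(m,k)$ is \eqref{low} always an equality? The cases $m=1$, $k\ge2$ and $m=2$, $k\ge1$ remained open.

\emph{Question 2.} In a fixed domain, can $N(u_\la)$ be bounded from above in terms of $m$ and $k$ alone?
\smallskip

We are not aware of any earlier bound of this kind for $m+k\ge3$. Our first result answers Question 2.

\begin{theorem}\label{T1}
Let $\Om$ be a bounded smooth domain with $k\ge0$ holes and let $u_\la$ be solutions of \eqref{P} which blow up at $m\ge1$ points. If $m+k\ge2$ then, for $\la$ small,
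\begin{equation}\label{up}
2m+k-1\le N(u_\la)\le4m+3k-5,
\end{equation}
and $u_\la$ has at most $2m+k-2$ local maxima. More precisely, if $K$ has $\ell$ distinct critical points, then $N(u_\la)\le4m+3k-3-2\ell$ and there are at most $2m+k-1-\ell$ local maxima.
\end{theorem}

No nondegeneracy is assumed, either on $u_\la$ or on the blow-up points. For $m+k=2$ the two sides of \eqref{up} agree. The next theorem shows that in all the other cases the upper bound is optimal too.

\begin{theorem}\label{T2}
Let $m\ge1$, $k\ge0$, $m+k\ge3$, and let $d$ be an integer with $0\le d\le m+k-2$. There exist a bounded smooth domain $\tilde\Om$ with $k$ holes, a number $\la_0>0$, and solutions $u_\la$ of \eqref{P} in $\tilde\Om$, $0<\la<\la_0$, which blow up at $m$ points and satisfy
\[
N(u_\la)=2m+k-1+2d.
\]
All the critical points are nondegenerate: $m+d$ are local maxima and $m+k-1+d$ are saddles. In particular, for $d=m+k-2$ we get $N(u_\la)=4m+3k-5$.
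\end{theorem}

We stress that $\tilde\Om$ does not depend on $\la$. Thus Question 1 is settled as well.

\begin{corollary}
Equality holds in \eqref{low}, for all domains with $k$ holes and all solutions blowing up at $m$ points, if and only if $m+k\le2$.
\end{corollary}

For instance, a solution with one peak in a domain with two holes can have $5$ critical points, two of them maxima, and it cannot have more.

\begin{remark}
If all critical points are nondegenerate then $N(u_\la)-(2m+k-1)$ is even, so the two theorems list all the possible values of $N(u_\la)$. An odd difference requires a degenerate critical point of index $0$. We do not decide whether this can persist as $\la\to0$ in a fixed domain.
\end{remark}

Let us describe the proofs. Apart from the peaks, the critical points of $u_\la$ gather at the critical points of $K$, whose multiplicities add up to $m+k-1$. Near a point of multiplicity $n$, Liouville's formula turns $\nabla u_\la=0$ into an equation $w=\overline{g(w)}$, where $g$ is holomorphic and has $n-1$ critical points. Fatou's theorem then leaves room for at most $3n-2$ solutions. This way of counting is due to Khavinson and \'Swi\c atek \cite{ks}, who used it for polynomials $g$. In that setting sharpness was proved by Geyer \cite{ge}. The method was applied to the Green function of a torus by Bergweiler and Eremenko \cite{be}, and to the torsion function of some special domains by Lundberg and Ramachandran \cite{lr}.

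Theorem \ref{T2} does not follow from \cite{ge}, because once the domain is fixed the map $g$ is no longer at our disposal. We first join a long strip to $m$ discs by thin channels, in such a way that $K$ has a single critical point, located in the strip. This is a variant of the dumbbells of \cite{egp,gg}. The small solution in a strip has a whole line of maxima, and we break this line by a small deformation, an idea taken from \cite{gg22,dg}. Here one deformation has to work for all small $\la$. We obtain it by showing that a conformal change of the domain can prescribe, at the critical point of $K$, a large finite number of Taylor coefficients of the solution with respect to both the space variable and $\la$.

Section \ref{s2} collects known facts, and Section \ref{s3} proves Theorem \ref{T1}. In Section \ref{s4} we build the domains and in Section \ref{s5} the solutions. In Section \ref{s6} we prescribe the Taylor coefficients. Theorem \ref{T2} is proved in Section \ref{s7}.

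\section{Preliminaries}\label{s2}

We identify $\R^2$ with $\C$ and write $z=x+iy$.

\subsection{Asymptotic behavior of $u_\la$}
We use the following results. For (a) see \cite{ns,mw}, and for (b) see \cite[Proposition 4.1]{gg}.

\begin{theorem}\label{known}
Let $u_\la$ be solutions of \eqref{P} which blow up at $P_1,\dots,P_m$. Then:
\begin{itemize}
\item[(a)] $u_\la\to K$ in $C^2_{loc}(\overline\Om\setminus\{P_1,\dots,P_m\})$;
\item[(b)] for every small $\rho>0$, if $\la$ is small then $u_\la$ has exactly one critical point in each $\overline B_\rho(P_j)$, and it is a nondegenerate maximum.
\end{itemize}
\end{theorem}

The function $\de_zK$ is holomorphic outside the $P_j$, and it does not vanish near the $P_j$ or, by Hopf's lemma, on $\de\Om$. So $K$ has finitely many critical points $z_1,\dots,z_\ell$. The \emph{multiplicity} $n_s$ of $z_s$ is its order as a zero of $\de_zK$. The field $\nabla K$ has index $-n_s$ at $z_s$ and index $1$ at each $P_j$. Hence the Poincar\'e--Hopf theorem gives (see also \cite{am,gg})
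\begin{equation}\label{mult}
n_1+\dots+n_\ell=m+k-1.
\end{equation}

\subsection{Remarks on indices and on anti-holomorphic maps}
Let $\Delta u<0$ and let $z_0$ be an isolated critical point of $u$. The Hessian at $z_0$ has a negative eigenvalue, so by the splitting lemma $u=\gamma(x)-y^2$ in suitable coordinates. Therefore
\begin{equation}\label{ind}
\text{the index of $\nabla u$ at $z_0$ is $1$, $0$ or $-1$, and it is $1$ exactly at local maxima.}
\end{equation}

Next we recall Fatou's theorem in the form used in \cite{ks}. Since our maps are defined only locally, we include the classical argument.

\begin{lemma}\label{fatou}
Let $D=\{|w|<r\}$ and let $g$ be holomorphic near $\overline D$, with $|g|>r$ on $\de D$. Then $f=\overline g$ has finitely many fixed points in $D$. The number of fixed points where $|g'|\le1$ does not exceed the number of zeros of $g'$ in $D$.
\end{lemma}

\begin{proof}
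Let $D'=\{w\in D:f(w)\in D\}$ and $D''=\{w\in D':f(w)\in D'\}$. These sets are relatively compact in $D$, and $F=f\circ f:D''\to D$ is holomorphic and proper. So $F$ maps each component of $D''$ onto $D$, and it is not the identity on any of them. The fixed points of $f$ are therefore isolated. They form a compact set, so they are finitely many.

Let $p$ be a fixed point with $|g'(p)|\le1$. Then $\mu=F'(p)=|g'(p)|^2\in[0,1]$. Let $\mathcal A$ be the set of points whose $F$-orbit is defined for all times and tends to $p$. We claim that $\mathcal A$ contains a critical point of $F$.

Suppose it does not. Then $\mu>0$, and no point of $\mathcal A$ is a critical value of $F$. By the linearization theorems of Koenigs and Leau--Fatou \cite[\S8, \S10]{mi} there is a univalent map $\beta$ with values in $\mathcal A$ such that
\begin{itemize}
\item if $\mu<1$, $\beta$ is defined in a disc around $0$ and $F(\beta(t))=\beta(\mu t)$;
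\item if $\mu=1$, $\beta$ is defined in a right half-plane and $F(\beta(t))=\beta(t+1)$.
\end{itemize}
The proper map $F$ is a covering outside its critical values. Lifting $\beta(\mu t)$, or $\beta(t+1)$, through $F$ extends $\beta$ to a larger disc or half-plane, again with values in $\mathcal A$. By iteration we get a bounded nonconstant entire function, which is absurd.

If $c\in\mathcal A$ and $F'(c)=0$, then $c$ or $f(c)$ is a zero of $g'$, and its $f$-orbit tends to $p$. Different points $p$ thus give different zeros of $g'$.
\end{proof}

\section{Critical points of $u_\la$ near a critical point of $K$}\label{s3}

We need a normalized version of Liouville's formula, which passes to the limit as $\la\to0$.

\begin{lemma}\label{liou}
Let $-\Delta u=\la e^u$ in a disc $B$ centered at $0$, with $\la\ge0$. Set $\varphi=e^{-u/2}$ and $\e=\la/8$. Then $T=u_{zz}-\frac12u_z^2$ is holomorphic and
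\begin{equation}\label{ab}
\varphi=|a|^2+\e|b|^2,
\end{equation}
where $a,b$ are the holomorphic solutions of $\psi''+\frac12T\psi=0$ with
\[
a(0)=\varphi(0)^{1/2},\quad a'(0)=\frac{\varphi_z(0)}{a(0)},\quad b(0)=0,\quad b'(0)=\frac1{a(0)}.
\]
\end{lemma}

\begin{proof}
From $u_{z\bar z}=-\frac\la4e^u$ we get $T_{\bar z}=0$ and $\varphi\varphi_{z\bar z}-|\varphi_z|^2=\e$. Both sides of \eqref{ab} are real-valued and real-analytic, and they satisfy $\psi_{zz}=-\frac12T\psi$ and $\psi_{\bar z\bar z}=-\frac12\overline T\psi$. They have the same values of $\psi,\psi_z,\psi_{\bar z},\psi_{z\bar z}$ at $0$. Hence they have the same Taylor series.
\end{proof}

\begin{proposition}\label{local}
Let $-\Delta u_\la=\la e^{u_\la}$ in $B$ and $u_\la\to K$ in $C^2(\overline B)$ as $\la\to0^+$. Assume that $0$ is the only critical point of $K$ in $\overline B$ and that it has multiplicity $n$. Then, for $\la$ small, $u_\la$ has finitely many critical points in $B$, and at most $n-1$ of them are not nondegenerate saddles. Their total number lies between $n$ and $3n-2$.
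\end{proposition}

\begin{proof}
Apply Lemma \ref{liou} to $u_\la$, getting $a_\la,b_\la$, and to $K$, getting $a_0,b_0$. The coefficients and the initial data converge, so $a_\la\to a_0$ and $b_\la\to b_0$ locally uniformly. Since $e^{-K/2}=|a_0|^2$, the function $a_0$ does not vanish and $a_0'=-\frac12a_0\,\de_zK$ has a zero of order $n$ at $0$. Also $b_0'(0)\ne0$.

Put $w_\la=b_\la/a_\la$. The Wronskian is $1$, so $w_\la'=a_\la^{-2}$. Hence, for small $\la\ge0$, $w_\la$ is a holomorphic coordinate in a fixed neighborhood of $0$, and $w_\la(0)=0$. On a fixed small closed disc $\overline D=\{|w|\le r\}$ define
\[
q_\la=-\frac{a_\la'}{b_\la'}\circ w_\la^{-1}.
\]
Then $q_\la\to q_0$ uniformly near $\overline D$, and $q_0$ has a zero of order $n$ at $0$. We choose $r$ so small that $q_0$ and $q_0'$ do not vanish in $\overline D\setminus\{0\}$. For small $\la>0$, the function $g=q_\la/\e$ satisfies $|g|>r$ on $\de D$, and $g'$ has $n-1$ zeros in $D$ by Hurwitz's theorem.

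The critical points of $u_\la$ tend to $0$, so they lie in $w_\la^{-1}(D)$. Dropping the index $\la$, by \eqref{ab} we have
\[
\varphi_z=a'\overline a+\e b'\overline b=\e\,\overline a\,b'\,\big(\overline w-g(w)\big).
\]
So the critical points of $u_\la$ correspond to the fixed points of $\overline g$. At such a point
\[
\det D^2\varphi=4\big(|\varphi_{z\bar z}|^2-|\varphi_{zz}|^2\big)=4|\e ab'w'|^2\big(1-|g'(w)|^2\big),
\]
and $D^2\varphi=-\frac12\varphi D^2u_\la$. Thus the point is a nondegenerate saddle if and only if $|g'(w)|>1$. Lemma \ref{fatou} now gives the first claim.

Let $N_+,N_0,N_-$ be the numbers of critical points of index $1,0,-1$, see \eqref{ind}. We have shown that $N_++N_0\le n-1$. The degree of $\nabla u_\la$ in $B$ equals that of $\nabla K$, so $N_+-N_-=-n$. The total number is therefore $n+2N_++N_0$, which lies between $n$ and $3n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
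By Theorem \ref{known}, for $\la$ small the critical points of $u_\la$ are the $m$ maxima near the $P_j$ and those contained in small disjoint discs around $z_1,\dots,z_\ell$. By Proposition \ref{local} and \eqref{mult},
\[
2m+k-1=m+\sum_sn_s\le N(u_\la)\le m+\sum_s(3n_s-2)=4m+3k-3-2\ell.
\]
The number of local maxima is at most $m+\sum_s(n_s-1)=2m+k-1-\ell$. Finally, $\ell\ge1$ if $m+k\ge2$.
\end{proof}

\section{Domains where $K$ has a single critical point}\label{s4}

From now on $n=m+k-1\ge2$. We set
\begin{gather*}
S=\{|y|<1\},\qquad\Sigma=\{|y|<10\},\qquad Q_j=10j+5i,\qquad D_j=B_3(Q_j),\\
\Om_\infty=S\cup D_1\cup\dots\cup D_m\subset\Sigma.
\end{gather*}
The map $\omega(z)=\tanh(\pi z/4)$ sends $S$ conformally onto the unit disc. Our model for $K$ is
\[
K_*=\frac{(4/\pi)^{n+1}}{n+1}\Im\mathcal F,\qquad\mathcal F=\frac{\omega^{n+1}}{1+i\omega^{n+1}}.
\]
Since $\omega$ is real on the real axis,
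\begin{equation}\label{Kstar}
K_*(z)=\frac{\Im z^{n+1}}{n+1}+O(|z|^{n+2}),\qquad K_*(x,0)=O(x^{2n+2}),
\end{equation}
and these expansions can be differentiated.

\begin{proposition}\label{dom}
There is a sequence of bounded smooth domains $\Om_\nu$ with $k$ holes, such that $\bigcup_jD_j\subset\Om_\nu$, $\overline\Om_\nu\subset\Sigma$, and the following properties hold.
\begin{itemize}
\item[(i)] Every bounded subset of $\Om_\infty$ lies in $\Om_\nu$ for $\nu$ large. There is a finite set $E$ such that every compact subset of $\de\Om_\infty\setminus E$ lies in $\de\Om_\nu$ for $\nu$ large.
\item[(ii)] In a fixed neighborhood of $0$, the function $K_\nu=8\pi\sum_jG_{\Om_\nu}(\cdot,Q_j)$ has the form
\[
K_\nu=K_\nu(0)+A_\nu\,K_*\circ\zeta_\nu,
\]
where $A_\nu>0$, $A_\nu\to0$, $\zeta_\nu$ is holomorphic, $\zeta_\nu(0)=0$ and $\zeta_\nu(z)\to z$ uniformly.
\end{itemize}
\end{proposition}

\begin{proof}
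\step{Step 1: a moment map.}
Let $\theta_s^0=(\frac\pi2+2\pi s)/(n+1)$ for $s=0,\dots,n$. For $\beta=(\beta_0,\dots,\beta_n)$ and $\theta=(\theta_1,\dots,\theta_n)$, keeping $\theta_0=\theta_0^0$ fixed, define
\[
M(\beta,\theta)=\Big(\sum_{s=0}^n\beta_se^{-il\theta_s}\Big)_{l=0,\dots,n}\in\R\times\C^n.
\]
At the point $\beta_s=1$, $\theta_s=\theta_s^0$ the value of $M$ is $M^0=(n+1,0,\dots,0)$. The differential at this point is invertible. Indeed, a vector in its kernel satisfies
\[
\sum_{s\ge0}\dot\beta_sT(\theta_s^0)+\sum_{s\ge1}\dot\theta_sT'(\theta_s^0)=0
\]
for all real trigonometric polynomials $T$ of degree at most $n$. A nonzero $T$ has at most $2n$ zeros counted with multiplicity, so these $2n+1$ values of $T$ and $T'$ can be prescribed at will. Hence the vector is zero.

Thus, for small $\delta\le\frac12$, $M$ maps the cube $\mathcal Q=\{|\beta_s-1|\le\delta,\ |\theta_s-\theta_s^0|\le\delta\}$ homeomorphically onto a neighborhood of $M^0$.

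\step{Step 2: the channels.}
Fix $\nu$. Let $J$ be a bounded smooth convex domain with $(-\nu,\nu)\times(-1,1)\subset J\subset S$. Let $\chi_\nu$ be its Riemann map onto the unit disc, with $\chi_\nu(0)=0$ and $\chi_\nu'(0)>0$.

Split the $n+1\ge m$ points $\chi_\nu^{-1}(e^{i\theta_s^0})$ into $m$ nonempty groups of consecutive points. Join the points of the $j$-th group to $\de D_j$ by pairwise disjoint smooth arcs $\gamma_s$, which run in $\Sigma$ outside $\overline J$ and outside the closed discs.

Take $\delta\le1/\nu$ small. For $|\theta_s-\theta_s^0|\le\delta$ and $0<w_s\le\delta$, thicken $\gamma_s$ to a channel $T_s$, depending only on $(\theta_s,w_s)$, which opens into $J$ along the arc
\[
I_s=\chi_\nu^{-1}\{e^{it}:|t-\theta_s|<w_s\}.
\]
We take the channels disjoint, with both openings within distance $1/\nu$ of the ends of $\gamma_s$. We round the corners so that the union $\Om(\theta,w)$ of $J$, the discs and the channels is a smooth domain with closure in $\Sigma$, which depends continuously on $(\theta,w)$ in the $C^2$ sense. Its Euler characteristic is $1+m-(n+1)=1-k$, so it has $k$ holes.

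Let $K=8\pi\sum_jG_{\Om(\theta,w)}(\cdot,Q_j)$. It is harmonic in $J$ and vanishes on $\de J\setminus\bigcup_sI_s$. So $K\circ\chi_\nu^{-1}$ is the Poisson integral of a measure $\sum_s\alpha_s\mu_s$, where $\alpha_s>0$ and $\mu_s$ is a probability measure on $\{|t-\theta_s|\le w_s\}$. The numbers $\alpha_s$ and $\hat\mu_s(l)=\int e^{-ilt}d\mu_s$ are continuous in $(\theta,w)$.

\step{Step 3: choice of the parameters.}
Consider the error
\[
\mathcal R(w,\beta,\theta)=\Big(\sum_s\beta_s\big(\hat\mu_s(l)-e^{-il\theta_s}\big)\Big)_{l=0,\dots,n}=O\big(\max_sw_s\big).
\]
Fix $\tau\le\delta$ so small that $M^0-\mathcal R\in M(\mathcal Q)$ whenever all $w_s\le\tau$.

Comparing with the Green function of $\Sigma$ we get $\alpha_s\le Cw_s$. Comparing with the Green function of the domain formed by $J$, $T_s$ and the disc reached by $T_s$, we get $\alpha_s\ge c>0$ when $w_s=\tau$, uniformly in the other parameters. So we can choose $0<\kappa\le1/\nu$, and then $0<\tau_0<\tau$, such that
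\begin{equation}\label{faces}
\alpha_s>2\kappa\ \text{ if }w_s=\tau,\qquad\alpha_s<\kappa/2\ \text{ if }w_s=\tau_0.
\end{equation}
Let $\Pi$ be the nearest point projection onto $[\tau_0,\tau]^{n+1}$. By Brouwer's theorem the map
\[
(w,\beta,\theta)\mapsto\big(\Pi(w-\alpha+\kappa\beta),\ M^{-1}(M^0-\mathcal R)\big)
\]
has a fixed point in $[\tau_0,\tau]^{n+1}\times\mathcal Q$. By \eqref{faces} it satisfies $\tau_0<w_s<\tau$ for all $s$, and hence $\alpha=\kappa\beta$. Moreover $M(\beta,\theta)+\mathcal R=M^0$. This means that $\mu=\sum_s\beta_s\mu_s$ has mass $n+1$ and $\hat\mu(l)=0$ for $1\le l\le n$. We call $\Om_\nu$ the corresponding domain.

\step{Step 4: the limit.}
Along a subsequence the ends of the arcs $\gamma_s$ converge or tend to infinity. Then (i) holds, with $E$ the set of the finite limits. In $J$ we have
\[
K_\nu=(n+1)\kappa\,\big(1+2\Im\mathcal F_\nu\big),\qquad\mathcal F_\nu=\frac i{n+1}\sum_{l\ge n+1}\hat\mu(l)\chi_\nu^l.
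\]
As $\nu\to\infty$, $\chi_\nu\to\omega$ by Carath\'eodory's kernel theorem, and $\mu$ tends weakly to the sum of the unit masses at the $\theta_s^0$. So $\hat\mu(l)$ tends to $(n+1)(-i)^{l/(n+1)}$ if $n+1$ divides $l$, and to $0$ otherwise. Hence $\mathcal F_\nu\to\mathcal F$ locally uniformly in $S$.

All these functions vanish to order $n+1$ at $0$. So, near $0$ and for $\nu$ large, $\mathcal F=\phi^{n+1}$ and $\mathcal F_\nu=\phi_\nu^{n+1}$ with $\phi$ univalent and $\phi_\nu\to\phi$. Then (ii) holds with $\zeta_\nu=\phi^{-1}\circ\phi_\nu$.
\end{proof}

\section{A smooth family of blowing-up solutions}\label{s5}

Let $\mathcal T$ be the real vector space spanned by the harmonic functions $\Re(ce^{i\xi z})$, with $c\in\C$ and $\xi\in\R\setminus\{0\}$. We give it the norm of $L^\infty(\Sigma)$. For $h\in\mathcal T$ and $\nu\le\infty$ we study
\begin{equation}\label{Ph}
-\Delta u=\la e^{h+u}\ \text{ in }\Om_\nu,\qquad u=0\ \text{ on }\de\Om_\nu.
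\end{equation}
The weight will be removed at the end by a conformal map. We need blowing-up solutions which, away from the peaks, are smooth in $\la$ \emph{up to $\la=0$}, uniformly in $\nu$. As in \cite{bp}, we match exact solutions near the peaks with a solution outside.

\begin{proposition}\label{fam}
Let $\mathcal H\subset\mathcal T$ be a finite-dimensional subspace. There is a neighborhood $\mathcal N$ of $(0,0)$ in $\R\times\mathcal H$ such that, for $\nu$ large or $\nu=\infty$ and for $(\la,h)\in\mathcal N$, there are points $p_{j,\nu}(\la,h)\in D_j$ and functions $u_\nu(\cdot\,;\la,h)$ with the following properties.
\begin{itemize}
\item[(i)] Let $\nu<\infty$. For $\la>0$ the function $u_\nu$ solves \eqref{Ph}. As $\la\to0^+$ it blows up exactly at the points $p_{j,\nu}(0,h)$, and $\la\int e^{h+u_\nu}\to8\pi m$. Moreover $u_\nu(\cdot\,;0,h)=8\pi\sum_jG_{\Om_\nu}(\cdot,p_{j,\nu}(0,h))$.
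\item[(ii)] The maps $p_{j,\nu}$ are smooth in $\mathcal N$ and $u_\nu$ is smooth in $B_{1/2}(0)\times\mathcal N$. As $\nu\to\infty$ they converge there, with all derivatives, to $p_{j,\infty}$ and $u_\infty$.
\item[(iii)] In $S$, $u_\infty$ is the small bounded solution of \eqref{Ph}. Moreover
\[
p_{j,\infty}(0,h)=Q_j+\tfrac92\,\overline{\de_zh(Q_j)}+O(\|h\|^2).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $B_j=B_2(Q_j)$, $\Gamma=\bigcup_j\de B_1(Q_j)$ and $\Om_\nu'=\Om_\nu\setminus\bigcup_j\overline B_1(Q_j)$.

\step{Step 1: the outer solution.}
For $g\in C^{1/2}(\Gamma)$ let $\mathcal P_\nu g$ be the bounded harmonic function in $\Om_\nu'$ equal to $g$ on $\Gamma$ and to $0$ on $\de\Om_\nu$. Let $\mathcal G_\nu$ be the Green operator of $\Om_\nu'$. Since $\Om_\nu'\subset\Sigma$, its norm on $L^\infty$ is at most $50$. Let $\la,h,g$ be complex, with
\[
100e^7|\la|<1,\qquad\|h\|<1,\qquad\|g\|_\infty<5.
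\]
Then $v\mapsto\mathcal P_\nu g+\la\mathcal G_\nu e^{h+v}$ is a contraction of the ball $\{\|v\|_\infty\le6\}$. Its fixed point $\mathcal U_\nu(\la,h,g)$ is holomorphic in $(\la,h,g)$.

We claim that $\mathcal U_\nu\to\mathcal U_\infty$ in $C^\infty_{loc}(\Om_\infty')$, uniformly for parameters in a slightly smaller set with $g$ bounded in $C^{1/2}$. By compactness it is enough to consider a sequence of parameters which converges, with $g$ converging uniformly. The solutions and their Laplacians are uniformly bounded. By Proposition \ref{dom}(i) and standard interior and boundary estimates, a subsequence converges to a bounded solution in $\Om_\infty'$, which takes the right boundary values outside $E$. A finite set is negligible in the maximum principle for bounded functions. So the limit solves the fixed point equation for $\nu=\infty$, and the claim follows. By Cauchy's estimates, all the derivatives with respect to $(\la,h,g)$ converge as well.

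\step{Step 2: the inner solutions.}
Let $X_j$ be the real Banach space of functions which are holomorphic in $B_j$, of class $C^{1/2}$ in $\overline B_j$, and real at $Q_j$. By Privalov's theorem, $f\mapsto\Re f|_{\de B_j}$ is an isomorphism of $X_j$ onto $C^{1/2}(\de B_j)$. For $p_j$ near $Q_j$ and $f_j\in X_j$ set
\begin{gather*}
H_j(z)=-\frac{e^{f_j(p_j)}}{z-p_j}+\int_{p_j}^z\frac{e^{f_j(t)}-e^{f_j(p_j)}\big(1+f_j'(p_j)(t-p_j)\big)}{(t-p_j)^2}\,dt,\\
W_j=2\Re f_j-4\log|z-p_j|-2\log\Big(1+\frac\la8|H_j|^2\Big)-h.
\end{gather*}
For small real $\la$, the restrictions of $W_j$ to $\de B_1(Q_j)$ and to $\de B_j$ are real-analytic functions of $(\la,h,p_j,f_j)$ with values in $C^{1/2}$. If $f_j'(p_j)=0$, then $H_j'=e^{f_j}(z-p_j)^{-2}$ and
\begin{equation}\label{inner}
W_j+h=\log\frac{|H_j'|^2}{(1+\frac\la8|H_j|^2)^2}.
\end{equation}
In this case, for $\la>0$, the function $W_j$ is smooth across $p_j$ and $-\Delta W_j=\la e^{h+W_j}$ in $B_j$.

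\step{Step 3: matching.}
Let $g$ be equal to $W_j$ on $\de B_1(Q_j)$. We look for $(p_j,f_j)_{j=1}^m$ such that
\begin{equation}\label{match}
W_j-\mathcal U_\nu(\la,h,g)=0\ \text{ in }C^{1/2}(\de B_j),\qquad f_j'(p_j)=0,\qquad j=1,\dots,m.
\end{equation}
For $\nu=\infty$ and $(\la,h)=(0,0)$ a solution is $p_j=Q_j$, $f_j=2\log3$. It gives $W_j=4\log(3/|z-Q_j|)$, and $g=4\log 3<5$.

We check that the linearization in $(p_j,f_j)$ at this solution is invertible. It splits according to $j$, so we drop the index and translate $Q_j$ to $0$. The variation of $W$ is
\[
2\Re\dot f+4\Re\frac{\dot p}z=\psi+4\Re\Big(\frac{\dot p}z-\frac{\overline{\dot p}\,z}9\Big),\qquad\text{where }\ \psi=2\Re\dot f+\frac49\Re(\overline{\dot p}\,z).
\]
The term added to $\psi$ is harmonic in $1<|z|<3$ and vanishes on $|z|=3$, so it cancels in the first equation. The linearization is therefore
\[
(\psi,\dot p)\mapsto\Big((I-\mathcal S)\psi,\ \de_z\psi(0)-\tfrac29\overline{\dot p}\Big).
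\]
Here $\psi$ is identified with its trace on $|z|=2$, and $\mathcal S\psi$ is the trace on $|z|=2$ of the harmonic function in $1<|z|<3$ which equals $\psi$ on $|z|=1$ and $0$ on $|z|=3$. The operator $\mathcal S$ is smoothing, and its norm on $C^0$ is at most $\log\frac32/\log3<1$. So $I-\mathcal S$ is invertible on $C^{1/2}$, and the linearization is invertible.

By Step 1, the left hand sides of \eqref{match} converge with all derivatives as $\nu\to\infty$, in a fixed neighborhood of the above solution. Hence the implicit function theorem applies uniformly in $\nu$. It gives solutions of \eqref{match} which are smooth in a fixed neighborhood $\mathcal N$ and converge with all derivatives.

\step{Step 4: conclusion.}
In the annulus $1<|z-Q_j|<2$ the functions $W_j$ and $\mathcal U_\nu$ solve the same equation with the same boundary values, and both are bounded by $6$. By the contraction estimate they coincide. So they glue to a function $u_\nu$, which satisfies (ii).

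Property (i) follows from \eqref{inner}. Indeed $W_j(p_j)=-2\log\la+O(1)$, the flux of $-\nabla W_j$ through $\de B_j$ tends to $8\pi$, and for $\la=0$ the function $u_\nu$ is harmonic except for the poles $-4\log|z-p_j|$.

The first claim in (iii) holds because $S$ is a component of $\Om_\infty'$. Finally let $\nu=\infty$, $\la=0$, and translate $Q_j$ to $0$. Then $W_j=4\log\frac{|9-\overline p_jz|}{3|z-p_j|}$, and the equation $f_j'(p_j)=0$ reads $\de_zh(p_j)=2\overline p_j/(9-|p_j|^2)$. This gives the second claim.
\end{proof}

\section{Prescribing the Taylor coefficients of the solution}\label{s6}

Let $L=4n$, and let $q(X)=\sum_{\alpha=0}^{2n-2}q_\alpha X^\alpha$ be any real polynomial of degree at most $2n-2$.

\begin{proposition}\label{jets}
There are a finite-dimensional subspace $\mathcal H\subset\mathcal T$ and a sequence $h_\nu\to0$ in $\mathcal H$ such that, for $\nu$ large, $p_{j,\nu}(0,h_\nu)=Q_j$ for all $j$ and, near the origin,
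\begin{equation}\label{form}
u_\nu(\zeta_\nu^{-1}(z);\la,h_\nu)=K_\nu(0)+A_\nu K_*(z)+\la v(x,y,\la).
\end{equation}
Here $v=v_\nu$ is smooth and satisfies
\begin{align}
v_x(x,0,\la)&=nA_\nu^2\sum_{\alpha=0}^{2n-2}q_\alpha x^\alpha\la^{4n-4-2\alpha}+O(|x|^L+|\la|^L),\label{vx}\\
v_y(x,0,\la)&=O(|x|^L+|\la|^L),\qquad v_{xy}(x,0,\la)=O(|x|^{L-1}+|\la|^L).\label{vy}
\end{align}
Moreover $b_\nu:=-v_{yy}(0,0,0)\to1$ as $\nu\to\infty$.
\end{proposition}

\begin{proof}
Put $\tilde u_\nu=u_\nu\circ\zeta_\nu^{-1}$, with $\zeta_\infty(z)=z$. Let $\Phi_\nu(h)$ be the real vector whose entries are the components of
\[
p_{j,\nu}(0,h)-Q_j\quad(1\le j\le m),\qquad\de_x^\alpha\de_\la^l\nabla\tilde u_\nu(0;0,h)\quad(0\le\alpha<L,\ 1\le l\le L).
\]

\step{Step 1: the linearized problem in the strip.}
For $h=0$ and small $\la>0$ we have, in $S$,
\[
u_\infty=U(y)=2\log\frac{\cosh a}{\cosh ay},\qquad\la=\frac{2a^2}{\cosh^2a}.
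\]
In particular $\nabla u_\infty=0$ on the real axis, so $\Phi_\infty(0)=0$. Both $a^2$ and $\sigma=a\tanh a$ are analytic functions of $\la$ of the form $\la/2+O(\la^2)$.

Let $\dot u$ be the derivative of $u_\infty$ at $h=0$ in a direction $h\in\mathcal T$. Then $\dot w=\dot u+h$ is the bounded solution of
\[
-\Delta\dot w=\frac{2a^2}{\cosh^2ay}\,\dot w\ \text{ in }S,\qquad\dot w=h\ \text{ on }\de S.
\]
We extend this problem to complex $h$ by linearity, and take
\[
h=e^{i\xi z}=e^{i\xi x}(\cosh\xi y-\sinh\xi y).
\]
The equation $\psi''+(2a^2\cosh^{-2}ay-\xi^2)\psi=0$ has the solutions
\[
\psi_1=\cosh\xi y-\frac a\xi\tanh ay\,\sinh\xi y,\qquad\psi_2=\sinh\xi y-\frac a\xi\tanh ay\,\cosh\xi y.
\]
Hence $\dot w=e^{i\xi x}\big(\cosh\xi\,\psi_1(y)/\psi_1(1)-\sinh\xi\,\psi_2(y)/\psi_2(1)\big)$, and for $\la$ small
\begin{align*}
\dot u(x,0)&=e^{i\xi x}\Big(\frac1{1-\sigma\xi^{-1}\tanh\xi}-1\Big)=e^{i\xi x}\sum_{l\ge1}E_l(\xi)\la^l,\\
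\dot u_y(x,0)&=e^{i\xi x}\Big(\xi-\frac{\xi-a^2\xi^{-1}}{1-\sigma\xi^{-1}\coth\xi}\Big)=e^{i\xi x}\sum_{l\ge1}F_l(\xi)\la^l.
\end{align*}
Here $E_l$ is a polynomial of degree $l$ in $\tanh\xi$, with leading coefficient $(2\xi)^{-l}$. Likewise $F_l$ is a polynomial of degree $l$ in $\coth\xi$, with leading coefficient $-\xi(2\xi)^{-l}$. All the coefficients are polynomials in $\xi$ and $\xi^{-1}$.

\step{Step 2: surjectivity.}
By Proposition \ref{fam}(iii), the differential $D\Phi_\infty(0)$ is defined on the whole of $\mathcal T$, independently of the choice of $\mathcal H$. We claim that it is onto.

Take a linear functional which vanishes on its range, and evaluate it at $h=e^{i\xi z}$. Since $\de_{\bar z}h=0$, we obtain
\begin{equation}\label{rel}
\sum_{l=1}^L\big(i\xi R_l(\xi)E_l(\xi)+R_l^*(\xi)F_l(\xi)\big)+i\xi\sum_{j=1}^mc_je^{i\xi Q_j}=0
\end{equation}
for all real $\xi\ne0$. Here $R_l,R_l^*$ are polynomials and $c_j\in\C$, and they all vanish only if the functional is zero. By analytic continuation, \eqref{rel} is an identity between meromorphic functions of $\xi\in\C$.

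Suppose that some $R_l$ is not identically zero, and take the largest such $l$. Choose a zero of $\cosh\xi$ where $R_l\ne0$. At this point $i\xi R_lE_l$ has a pole of order $l$, while all the other terms are regular or have poles of lower order. This is impossible, so all the $R_l$ vanish. The same argument at the zeros $\xi\ne0$ of $\sinh\xi$ shows that all the $R_l^*$ vanish. Finally $c_j=0$ for all $j$, because the $Q_j$ are distinct. The claim is proved.

\step{Step 3: conclusion.}
Choose $\mathcal H$ so that $D\Phi_\infty(0)$ is an isomorphism on $\mathcal H$. By Propositions \ref{dom}(ii) and \ref{fam}(ii), $\Phi_\nu\to\Phi_\infty$ in $C^1$ near $0\in\mathcal H$. By the inverse function theorem, for any sequence of vectors $V_\nu\to0$ there is $h_\nu\to0$ with $\Phi_\nu(h_\nu)=V_\nu$ for $\nu$ large.

We prescribe $p_{j,\nu}(0,h_\nu)=Q_j$, together with the Taylor coefficients of $\nabla v(x,0,\la)$ required by \eqref{vx} and \eqref{vy}. These data tend to $0$, because $A_\nu\to0$. Then $u_\nu(\cdot\,;0,h_\nu)=K_\nu$, which gives \eqref{form}, and \eqref{vx}, \eqref{vy} follow from Taylor's formula. Finally $U=\frac\la2(1-y^2)+O(\la^2)$, so $b_\nu\to1$.
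\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s7}

We first count the critical points of a function of the form \eqref{form}.

\begin{lemma}\label{count}
Let $A>0$ and $u=AK_*+\la v$, where $v$ is smooth and satisfies \eqref{vx} and \eqref{vy} with $A_\nu=A$. Let $b=-v_{yy}(0,0,0)>0$, and assume that the polynomial $b^{-1}X^{2n-1}+q(X)$ has exactly $2d+1$ real zeros, all simple. Then, for small $\la>0$, $u$ has exactly $n+2d$ critical points in a fixed small neighborhood of $0$. They are all nondegenerate: $d$ are maxima and $n+d$ are saddles.
\end{lemma}

\begin{proof}
Let $t=\la^{1/(n-1)}\ge\la$. Since $n\ge2$, \eqref{vx} and \eqref{vy} give
\begin{equation}\label{v0}
\nabla v(0,0,\la)=O(\la^4),\qquad D^2v(0,0,0)=\operatorname{diag}(0,-b).
\end{equation}
Near $0$ we have $|\nabla K_*|\ge c|z|^n$. So every critical point satisfies $|z|^n\le C\la(|z|+\la)$, and hence $|z|\le Ct$.

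\step{Step 1: the scale $t$.}
By \eqref{Kstar} and \eqref{v0},
\[
\frac{u(tz)-u(0)}{t^{n+1}}\to Z_1(z)=\frac A{n+1}\Im z^{n+1}-\frac b2y^2\qquad\text{in }C^2_{loc}(\C).
\]
The critical points of $Z_1$ are the solutions of $Az^n=by$. The nonzero ones are the points $z=re^{i\vartheta}$ with
\[
\vartheta=\frac{\pi l}n,\quad 1\le l\le n-1,\qquad r\in\R,\qquad(-1)^lAr^{n-1}=b\sin\vartheta.
\]
If $n$ is even there is one value of $r$ for each $l$. If $n$ is odd there are two for each even $l$ and none for odd $l$. In both cases we get $n-1$ points. At each of them $Az^{n-1}=b\sin\vartheta\,e^{-i\vartheta}$, and so
\[
\det D^2Z_1=-n(n-1)b^2\sin^2\vartheta<0.
\]
These points give exactly $n-1$ nondegenerate saddles of $u$. All the other critical points of $u$ satisfy $z=o(t)$.

\step{Step 2: the intermediate scales.}
Consider critical points with $z=o(t)$, along a sequence $\la\to0$. We claim that
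\begin{equation}\label{scale}
x=O(\la^2),\qquad y=O(\la^{2n-1}).
\end{equation}
In the region $z=o(t)$ we have $D^2K_*=o(\la)$, so $u_{yy}=-b\la(1+o(1))$. By \eqref{Kstar} and \eqref{vy}, $u_y(x,0)=Ax^n(1+o(1))+O(\la^{L+1})$. Thus $u_y(x,y)=0$ gives
\begin{equation}\label{y}
y=\frac A{b\la}x^n(1+o(1))+O(\la^L),
\end{equation}
and it is enough to prove the first estimate in \eqref{scale}.

Suppose that $|x|/\la^2\to\infty$ along a subsequence. Then the last term in \eqref{y} is negligible, and $y=o(|x|)$ because $x^{n-1}=o(\la)$. For $|y'|\le|y|$ we get
\[
u_{xy}(x,y')=nAx^{n-1}(1+o(1))+\la\,O(|x|^{L-1}+\la^L+|y|)=nAx^{n-1}(1+o(1)).
\]
On the other hand, by \eqref{Kstar} and \eqref{vx},
\[
u_x(x,0)=O\big(|x|^{2n+1}+\la|x|^{2n-2}+\la^{L+1}\big)=o\big(|x|^{2n-1}/\la\big).
\]
Integrating in $y$ we obtain
\[
u_x(x,y)=\frac{nA^2}{b\la}x^{2n-1}(1+o(1))\ne0,
\]
a contradiction. This proves \eqref{scale}.

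\step{Step 3: the scale $\la^2$.}
Put $x=\la^2X$ and $y=\la^{2n-1}Y$. By \eqref{Kstar}, \eqref{vx} and \eqref{vy}, for bounded $(X,Y)$,
\begin{align*}
K_*(x,y)&=K_*(x,0)+y\,\de_yK_*(x,0)+O(y^2|z|^{n-1})=\la^{4n-1}X^nY+O(\la^{4n}),\\
v(x,y,\la)-v(0,0,\la)&=\la^{4n-2}\Big(nA^2\int_0^Xq-\frac b2Y^2\Big)+O(\la^{4n-1}).
\end{align*}
The left hand sides are smooth functions of $(X,Y,\la)$, so these expansions hold with all derivatives in $(X,Y)$. Hence
\[
\frac{u(x,y)-u(0,0)}{\la^{4n-1}}\to Z_2=AX^nY-\frac b2Y^2+nA^2\int_0^Xq\qquad\text{in }C^2_{loc}(\R^2).
\]
The function $Z_2$ is strictly concave in $Y$, with maximum at $Y=AX^n/b$. Along this curve its derivative in $X$ is $nA^2\big(b^{-1}X^{2n-1}+q(X)\big)$. This polynomial has $2d+1$ simple real zeros and is positive at $+\infty$. So $Z_2$ has exactly $d$ maxima and $d+1$ saddles, all nondegenerate. Each of them gives exactly one critical point of $u$, of the same type. By Steps 1 and 2 there are no further critical points, apart from the $n-1$ saddles of Step 1.
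\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0\le d\le n-1$ and define $q$ by
\[
X^{2n-1}+q(X)=(X^2+1)^{n-1-d}\prod_{l=-d}^d(X-l).
\]
Apply Proposition \ref{jets}. We may write $h_\nu=2\Re\psi_\nu$, where $\psi_\nu$ is a combination of a fixed finite set of exponentials $e^{i\xi z}$ and $\psi_\nu\to0$ uniformly in $\Sigma$. We now fix $\nu$ so large that $|\psi_\nu|<\pi/2$ in $\Sigma$ and that $b_\nu^{-1}X^{2n-1}+q(X)$ has exactly $2d+1$ real zeros, all simple. This is possible because $b_\nu\to1$.

Let $\phi$ be a primitive of $e^{\psi_\nu}$. Since $\Re\phi'>0$ in the convex set $\Sigma$, the map $\phi$ is univalent there. Set
\[
\tilde\Om=\phi(\Om_\nu),\qquad u_\la=u_\nu(\cdot\,;\la,h_\nu)\circ\phi^{-1}.
\]
Then $\tilde\Om$ is a bounded smooth domain with $k$ holes, independent of $\la$. As $|\phi'|^2=e^{h_\nu}$, the functions $u_\la$ solve \eqref{P} in $\tilde\Om$ for all small $\la>0$, and they blow up at the $m$ points $\phi(Q_j)$.

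The limit function is $K=K_\nu\circ\phi^{-1}$. It has a critical point of multiplicity $n=m+k-1$ at $\phi(0)$, and by \eqref{mult} it has no other. By Theorem \ref{known}, for $\la$ small the critical points of $u_\la$ are $m$ nondegenerate maxima near the $\phi(Q_j)$ and those near $\phi(0)$. Changes of coordinates preserve critical points and their type. So, by \eqref{form} and Lemma \ref{count}, the latter are $d$ nondegenerate maxima and $n+d$ nondegenerate saddles. In total
\[
N(u_\la)=m+n+2d=2m+k-1+2d.\qedhere
\]
\end{proof}

\end{document}
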